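\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Open}{\textsc{Open}}
\newcommand{\Push}{\textsc{Push}}
\newcommand{\Finish}{\textsc{Finish}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{A tight bound for reconfiguring independent sets on interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many token slides may be needed to turn one independent set of an interval graph into another. For reconfigurable sets of size $k$ in an $n$-vertex interval graph, $(k+7)^2n$ slides always suffice. This improves the $\Oh(kn^2)$ bound of Briański, Felsner, Hodor, and Micek. We also give instances that require $(k-3)^2(n-6k)$ slides, so the leading constant is optimal when $k\to\infty$ and $k=o(n)$.

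Over the whole range $1\le k<n$, the worst case has order $\min\{k,n-k\}^2(n-k)$.
\end{abstract}

\maketitle

\section{Introduction}

Place a token on each vertex of an independent set in a graph $G$. A \emph{move} slides one token along an edge so that the tokens again occupy an independent set. The independent sets of size $k$, with the moves as edges, form the \emph{reconfiguration graph} $R_k(G)$. A walk in $R_k(G)$ is a \emph{reconfiguration sequence}, and its \emph{length} is its number of moves. Two sets joined by such a sequence are \emph{reconfigurable}.

Deciding reconfigurability is PSPACE-complete even for planar graphs, as shown by Hearn and Demaine~\cite{HD05}. On trees the problem is tractable, and Demaine et al.~\cite{D15} proved that $\Oh(n^2)$ moves suffice there. The length of the sequences has also been studied for a fixed number of tokens. Nived and Francis~\cite{NF26} recently showed that two tokens never need more than $4n$ moves in an $n$-vertex graph. In contrast, a construction of Bousquet, Durain, Pierron, and Thomassé~\cite{BDPT23} forces $n^{2-o(1)}$ moves with three tokens.

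For interval graphs, Bonamy and Bousquet~\cite{BB17} gave a polynomial time decision algorithm. Briański, Felsner, Hodor, and Micek~\cite{BFHM21} then proved that all components of $R_k(G)$ have diameter $\Oh(kn^2)$, by an algorithm for which they note an $\Oh(n^3)$ implementation. They also constructed interval graphs on $\Oh(m+k)$ vertices in which $\Omega(k^2m)$ moves are needed. These two bounds are a factor of $n/k$ apart, and to our knowledge neither has been improved. In particular, for fixed $k\ge3$ the worst case was only known to lie between linear and quadratic.

\subsection{Our results}

We close this gap.

\begin{theorem}\label{thm:upper}
If $G$ is an interval graph on $n$ vertices and $k\ge1$, then no component of $R_k(G)$ has diameter larger than $(k+7)^2n$.

Moreover, given an interval representation of $G$ with sorted endpoints, one can decide in time $\Oh(kn)$ whether two independent sets of size $k$ are reconfigurable. If they are, a sequence of at most $(k+7)^2n$ moves between them can be found in polynomial time.
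\end{theorem}

The sequences we construct also have length $\Oh(k^2\alpha)$, where $\alpha$ is the independence number of $G$; see Proposition~\ref{prop:alpha}. The next result shows that even the coefficient of $k^2n$ in Theorem~\ref{thm:upper} is best possible.

\begin{theorem}\label{thm:lower}
For all $k\ge4$ and $n\ge6k$, there is an interval graph $G$ on $n$ vertices such that some component of $R_k(G)$ has diameter at least $(k-3)^2(n-6k)$.
\end{theorem}

Let $D(n,k)$ be the largest diameter of a component of $R_k(G)$ over all $n$-vertex interval graphs $G$. The two theorems give
\[
D(n,k)=(1+o(1))\,k^2n\qquad\text{when $k\to\infty$ and $k=o(n)$}.
\]
They also yield the order of magnitude for every value of $k$.

\begin{theorem}\label{thm:range}
For all $1\le k<n$ we have $D(n,k)=\Theta\bigl(\min\{k,n-k\}^2(n-k)\bigr)$, with absolute implied constants.
\end{theorem}

We do not determine the leading constant when $k$ is fixed or proportional to $n$.

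The plan of pushing tokens alternately left and right until a canonical set is reached comes from~\cite{BB17,BFHM21}, and our canonical set is one of the extreme sets of~\cite{BFHM21}. The new ingredients are a lazy schedule, in which a token is disturbed only if it will end up further left than before, and Lemma~\ref{lem:count}, which bounds the total length of its trips. The example for Theorem~\ref{thm:lower} is a modification of the one in~\cite{BFHM21}. We add a token that forces the whole process to be run forwards and then backwards. All proofs are self-contained.

\section{Preliminaries}

The vertices of an interval graph $G$ are closed intervals $v=[\ell(v),r(v)]$. In Section~\ref{sec:upper} we assume, without loss of generality, that all endpoints are distinct. An interval is \emph{to the left of} another if it ends before the other one starts. Tokens are numbered from left to right. A moving token goes to an interval that meets its old one and avoids all other tokens, so moves preserve this numbering.

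For $-\infty\le x<y\le\infty$, let $G(x,y)$ be the subgraph induced by the intervals contained in the open interval $(x,y)$. We identify components with their vertex sets. For a non-empty set $C$ of vertices, put
\[
\lambda(C)=\min_{v\in C}r(v),\qquad \rho(C)=\max_{v\in C}\ell(v),\qquad U(C)=\bigcup_{v\in C}v .
\]
The vertices attaining $\lambda(C)$ and $\rho(C)$ are the \emph{leftmost} and the \emph{rightmost} vertex of $C$. A member of $C$ is \emph{maximal} if no other member contains it. If $C$ is connected, then $U(C)$ is an interval, and we let $c(C)$ be the least number of members of $C$ with union $U(C)$. We use three elementary facts.

\begin{enumerate}[label=(P\arabic*)]
\item If $C$ is a component of $G(x,y)$, then every vertex of $G(x,y)$ that meets $U(C)$ belongs to $C$.
\item Of three intervals with a common point, one is contained in the union of the other two. Hence no three members of an inclusion-minimal family of intervals covering a given set have a common point.
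\item Any two vertices of a connected set $C$ are joined in $C$ by a path of length at most $c(C)+1$. Indeed, members with union $U(C)$ form a connected set that dominates $C$.
\end{enumerate}

\section{Upper bound: The Algorithm}\label{sec:upper}

Fix an $n$-vertex interval graph $G$ and an independent set $A=(a_1,\dots,a_k)$, listed from left to right. We first describe where token $i$ can go when only the first $i$ tokens are present and they must stay to the left of a point $y$. Next we bound the cost of crossing these regions, and then we give the algorithm.

A \emph{wall} for $i$ is a value $y$ with $r(a_i)<y\le\infty$. By recursion on $i$, we define for every such wall a set $C_i(y)$ that contains $a_i$ and grows with $y$. We write
\[
\lambda_i(y)=\lambda(C_i(y)),\qquad \rho_i(y)=\rho(C_i(y)),\qquad U_i(y)=U(C_i(y)),
\]
and we set $\lambda_0\equiv-\infty$. Suppose that $\lambda_{i-1}$ has been defined. For a set $D$ of vertices containing $a_i$, let
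\[
F_{i,y}(D)=\text{the component of $a_i$ in }G\bigl(\lambda_{i-1}(\rho(D)),\,y\bigr).
\]
For $i\ge2$ this makes sense because $\rho(D)\ge\ell(a_i)$ is a wall for $i-1$ and $\lambda_{i-1}\le r(a_{i-1})$. As $\lambda_{i-1}$ is non-increasing, $F_{i,y}(D)$ is monotone in both $D$ and $y$. Iterating $F_{i,y}$ from $\{a_i\}$ therefore gives an increasing chain, and we let $C_i(y)$ be its limit. Clearly $C_i(y)$ grows with $y$. With $\xi_i(y)=\lambda_{i-1}(\rho_i(y))$, we have:
\begin{enumerate}[label=(C\arabic*)]
\item $C_i(y)$ is the component of $a_i$ in $G(\xi_i(y),y)$.
\item If $y\le y'$, then iterating $F_{i,y'}$ from $C_i(y)$ gives an increasing chain with limit $C_i(y')$.
\end{enumerate}
Property (C1) says that $C_i(y)$ is a fixed point of $F_{i,y}$. Property (C2) follows by monotonicity from $C_i(y)\subseteq F_{i,y'}(C_i(y))$ and $\{a_i\}\subseteq C_i(y)\subseteq C_i(y')$.

\begin{lemma}\label{lem:confine}
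In every reconfiguration sequence in $G(-\infty,y)$ starting from $(a_1,\dots,a_i)$, token $i$ stays in $C_i(y)$.
\end{lemma}

\begin{proof}
We use induction on $i$. Suppose that token $i$ leaves $C_i(y)$ for the first time by moving to $v$. Until then, the other tokens stayed in $G(-\infty,\rho_i(y))$. If $i\ge2$, then by induction token $i-1$ has right endpoint at least $\xi_i(y)$. Thus $v$ lies in $G(\xi_i(y),y)$, which is also true for $i=1$. Since $v$ has a neighbor in $C_i(y)$, this contradicts (C1).
\end{proof}

The next lemma describes how $C_i(y)$ changes when the wall recedes. If token $i$ gains ground on the left, then either one new interval spans its whole former range, or it gains access to all former positions of token $i-1$.

\begin{lemma}\label{lem:growth}
Let $y<y'$ be walls for $i$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $C_i(y')\ne C_i(y)$, then some vertex of $C_i(y')$ meets $U_i(y)$ and contains the point $y$.
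\item If $\lambda_i(y')<\lambda_i(y)$, then $\lambda_i(y')<\min U_i(y)$, and at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item some vertex of $C_i(y')\setminus C_i(y)$ contains $U_i(y)$;
\item $i\ge2$, $\xi_i(y')<\xi_i(y)$, and $C_{i-1}(\rho_i(y))\subseteq C_i(y')$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=\xi_i(y)$ and $x'=\xi_i(y')$.

(i) By (C2), the set $F_{i,y'}(C_i(y))$ is strictly larger than $C_i(y)$ and is contained in $C_i(y')$. It is a component of $G(x,y')$, so it contains a vertex $w\notin C_i(y)$ that meets $U_i(y)$. By (P1), $w$ does not lie in $G(x,y)$. Hence $r(w)\ge y$, and $w$ contains $y$.

(ii) We use induction on $i$. Suppose first that some vertex of $C_i(y')$ has left endpoint at most $x$. Then $i\ge2$ and $x'<x$. Let $C'=C_{i-1}(\rho_i(y))$, so that $x=\lambda(C')$. The induction hypothesis for the walls $\rho_i(y)<\rho_i(y')$ gives $x'<\min U(C')$. Hence $C'$ is a connected subset of $G(x',y')$. The point $x$ belongs to $U(C')$. It also belongs to $U_i(y')$, because this interval contains $a_i$ and a point not larger than $x$. By (P1), $C'\subseteq C_i(y')$. So (b) holds, and $\lambda_i(y')\le x<\min U_i(y)$.

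Otherwise $C_i(y')$ lies in $G(x,y')$. Its leftmost vertex ends before $\lambda_i(y)$, so it lies in $G(x,y)$ but not in $C_i(y)$. By (P1) it is to the left of $U_i(y)$, that is, $\lambda_i(y')<\min U_i(y)$. As $C_i(y')$ is connected, it contains a vertex $w$ with $\ell(w)<\min U_i(y)\le r(w)$. Then $w\notin C_i(y)$, and (P1) gives $r(w)\ge y$. So (a) holds.
\end{proof}

A possibly empty sequence $Y=(y_1<\dots<y_m)$ of walls for $i$ is \emph{productive} if $\lambda_i(y_1)>\dots>\lambda_i(y_m)$. For such a sequence, put
\[
T_i(Y)=\sum_{t=1}^m c(C_i(y_t)).
\]
There may be $\Omega(n)$ terms, and a single term may be $\Omega(n)$. Nevertheless the sum is small, because token $i$ can reuse the routes of token $i-1$.

\begin{lemma}\label{lem:count}
Every productive sequence $Y$ of walls for $i$ satisfies $T_i(Y)\le i(n+1)$.
\end{lemma}

\begin{proof}
Let $Z_i(Y)$ be the set of vertices that are to the right of $a_i$ and are not a maximal member of any $C_i(y_t)$. We prove by induction on $i$ the stronger inequality
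\begin{equation}\label{eq:strong}
T_i(Y)+|Z_i(Y)|\le i(n+1).
\end{equation}
Write $Z=Z_i(Y)$ and
\[
K_t=C_i(y_t),\qquad N_t=K_t\setminus K_{t-1},\qquad z_t=\rho_i(y_t),\qquad x_t=\lambda_{i-1}(z_t),
\]
where $K_0=\emptyset$. The sets $N_t$ are pairwise disjoint. Let $B$ be the set of those $t\ge2$ for which alternative (a) of Lemma~\ref{lem:growth} fails for the walls $y_{t-1}<y_t$. Then (b) holds for all $t\in B$.

If $t\notin B$, then all maximal members of $K_t$ belong to $N_t\setminus Z$, and so
\begin{equation}\label{eq:typea}
c(K_t)\le|N_t\setminus Z|.
\end{equation}
This proves \eqref{eq:strong} when $B=\emptyset$, and in particular when $i=1$. From now on let $i\ge2$.

For $t\in B$ put $K'_t=C_{i-1}(z_{t-1})$. By (b),
\[
K'_t\subseteq K_t\qquad\text{and}\qquad x_t<x_{t-1}=\lambda(K'_t).
\]
If $t<t'$ are in $B$, then $x_{t'-1}\le x_t<x_{t-1}$. Hence $Y'=(z_{t-1})_{t\in B}$ is a productive sequence of walls for $i-1$, and $T_{i-1}(Y')=\sum_{t\in B}c(K'_t)$.

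For $t\in B$, choose an inclusion-minimal family $E_t$ of maximal members of $K_t$ that covers $U(K_t)\setminus U(K'_t)$. Then $E_t\cap Z=\emptyset$, no member of $E_t$ is contained in $U(K'_t)$, and
\[
c(K_t)\le c(K'_t)+|E_t|.
\]
We split $E_t$ into three parts. The first is $E_t\cap N_t$. The second consists of the members of $E_t\cap K_{t-1}$ that contain the point $z_{t-1}$; there are at most two of them by (P2). Call the remaining part $\Gamma_t$.

\begin{claim}\label{cl:gap}
The sets $\Gamma_t$, for $t\in B$, are pairwise disjoint subsets of $Z_{i-1}(Y')$.
\end{claim}

\begin{proof}
Let $v\in\Gamma_t$. As $v\in K_{t-1}$, we have $x_{t-1}<\ell(v)\le z_{t-1}$. Since $v$ does not contain $z_{t-1}$, it lies in $G(x_{t-1},z_{t-1})$. So $v$ is a vertex of the larger graph $G(\xi_{i-1}(z_{t-1}),z_{t-1})$, of which $K'_t$ is a component. We have $v\notin K'_t$, so $v$ is disjoint from $U(K'_t)$ by (P1). As $x_{t-1}\in U(K'_t)$, it follows that $v$ lies strictly between $\max U(K'_t)$ and $z_{t-1}$. In particular, $v$ is to the right of $a_{i-1}$, and $v\notin K'_{t'}$ for all $t'\le t$ in $B$.

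Since $x_t<x_{t-1}$, we have $C_{i-1}(z_t)\ne K'_t$. Lemma~\ref{lem:growth}(i) gives a vertex $w_t\in C_{i-1}(z_t)$ that meets $U(K'_t)$ and contains $z_{t-1}$. Thus $w_t$ strictly contains $v$. For every $t'>t$ in $B$ we have $w_t\in K'_{t'}$. Hence $v$ is not a maximal member of $K'_{t'}$. Moreover $v\subseteq U(K'_{t'})$, so $v\notin\Gamma_{t'}$.
\end{proof}

It remains to pay for the two members of the second part. Let $S_t$ be the set of members of $K'_t$ that contain the point $x_{t-1}$. It consists of the leftmost vertex of $K'_t$ and all its neighbors in $K'_t$. The connected sets $K'_t$ increase strictly along $B$. Therefore $|S_t|\ge2$, except possibly for the first $t\in B$, where $|S_t|\ge1$.

The members of $S_t$ belong to $K_t$. They contain $x_{t-1}$, so they belong neither to $K_{t-1}$ nor to $Z$. They are contained in $U(K'_t)$, so they do not belong to $E_t$. Thus $S_t$ and $E_t\cap N_t$ are disjoint subsets of $N_t\setminus Z$, and
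\begin{equation}\label{eq:typeb}
c(K_t)\le c(K'_t)+|N_t\setminus Z|+|\Gamma_t|+2-|S_t|.
\end{equation}
Summing \eqref{eq:typea} and \eqref{eq:typeb} and using Claim~\ref{cl:gap}, we obtain
\[
T_i(Y)\le T_{i-1}(Y')+(n-|Z|)+|Z_{i-1}(Y')|+1.
\]
Now \eqref{eq:strong} follows from the induction hypothesis.
\end{proof}

We turn to moving the tokens. Algorithm~\ref{alg:push} keeps, for each $i$, the current position $u_i$ of token $i$ and a set $D_i$. Initially $u_i=a_i$ and $D_i=\{a_i\}$, and we put $r(u_0)=-\infty$. To \emph{send} token $i$ to a vertex means to move it there along a shortest path in $G[D_i]$. We call this a \emph{trip}.

\begin{algorithm}[ht]
\caption{}\label{alg:push}
\begin{algorithmic}[1]
\Procedure{Open}{$i,y$}
  \Repeat
    \State send token $i$ to the rightmost vertex of $D_i$
    \State $\Push(i-1,\rho(D_i))$
    \State $D_i:=F_{i,y}(D_i)$
  \Until{$D_i$ did not change}
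\EndProcedure
\Procedure{Push}{$i,y$}
  \If{$i\ge1$ and $r(u_i)\ne\lambda_i(y)$}
    \State $\Open(i,y)$
    \State send token $i$ to the leftmost vertex of $D_i$
  \EndIf
\EndProcedure
\Procedure{Finish}{$i,y$}
  \If{$i\ge1$}
    \State $\Open(i,y)$
    \State $\Finish(i-1,\rho(D_i))$
    \State send token $i$ to the leftmost vertex of $D_i$
  \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

A \emph{run at level $i$} is a sequence of calls $\Push(i,\cdot)$, possibly followed by one call $\Finish(i,\cdot)$. It must start from the initial state of the first $i$ tokens, and its arguments must form a non-decreasing sequence of walls for $i$.

\begin{lemma}\label{lem:run}
Every run at level $i\ge1$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $i\ge2$, the calls it makes at level $i-1$ form a run. The call of $\Finish$ made by $\Finish(i,y)$ has wall $\rho_i(y)$.
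\item A call with wall $y$ performs a reconfiguration sequence of the first $i$ tokens in $G(-\infty,y)$, and leaves token $i$ on the leftmost vertex of $C_i(y)$.
\item Token $i$ makes at most $2i(n+1)+5n$ moves in the whole run.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C2) and induction over the calls, each call $\Open(i,y)$ starts with $D_i=\{a_i\}$ or with $D_i=C_i(y')$ for some $y'\le y$. It only enlarges $D_i$, and it ends with $D_i=C_i(y)$. The walls $\rho(D_i)$ passed to level $i-1$ are therefore non-decreasing, and (i) follows.

We prove (ii) by induction on $i$. A trip of token $i$ is legal provided that $D_i$ is a connected subset of $G(r(u_{i-1}),y)$ containing $u_i$. This condition holds initially. During a call at level $i-1$, token $i$ rests on a vertex whose left endpoint $\rho(D_i)$ is the wall of that call. By induction, the moves of that call are legal, and it ends with $r(u_{i-1})=\lambda_{i-1}(\rho(D_i))$. At that moment both $D_i$ and $F_{i,y}(D_i)$ satisfy the condition. So all moves are legal. A call that invokes $\Open(i,y)$ ends on the leftmost vertex of $D_i=C_i(y)$. A call that does not invoke it finds the token already on the leftmost vertex of $C_i(y)$.

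For (iii), let $y_1,\dots,y_m$ be the walls of those calls $\Push(i,\cdot)$ that invoke $\Open$. By (ii) they form a productive sequence, and in particular $m\le n$. Token $i$ makes three kinds of trips.

The first kind are the trips in the last line of $\Push$ and in the first iteration of $\Open$. The very first of them is trivial, as $D_i=\{a_i\}$. The others take place in the sets $C_i(y_t)$, at most two for each $t$. By (P3) and Lemma~\ref{lem:count}, their total length is at most $2i(n+1)+2n$.

The second kind is the single trip in the last line of $\Finish$, which has length at most $n$.

The third kind are the trips in later iterations of $\Open$. Such a trip follows an enlargement of $D_i$ from $D$ to $D'$, and it leads from the rightmost vertex $u$ of $D$ to the rightmost vertex $u'$ of $D'$. Let $u=v_0,\dots,v_h=u'$ be the shortest path used. If $h\ge2$, then $v_2,\dots,v_h$ are disjoint from $u$ and form a connected set containing $u'$. Hence they are all to the right of $u$, and so they are not in $D$. Thus $h\le|D'\setminus D|+1\le2|D'\setminus D|$. The trips of this kind have total length at most $2n$.
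\end{proof}

The cost of a token grows with its level, so we split the tokens into two halves and treat each half from its own side. Assume that $k\ge2$, and let $p=\lceil k/2\rceil$. Reflecting the line gives mirror versions of all the above for the last $k-p$ tokens, in which token $p+1$ has level $k-p$ and a wall is a value $x<\ell(a_{p+1})$. We denote the top-level mirror calls by $\Push^*(x)$ and $\Finish^*(x)$. They leave token $p+1$ on a vertex with left endpoint $\rho^*(x)$, where $\rho^*$ is a non-increasing function with values at least $\ell(a_{p+1})$.

\begin{algorithm}[ht]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Reconfigure}{$A$}
  \Repeat
    \State $\Push(p,\ell(u_{p+1}))$
    \State $\Push^*(r(u_p))$
  \Until{no token moved in this iteration}
  \State $\Finish(p,\ell(u_{p+1}))$
  \State $\Finish^*(r(u_p))$
\EndProcedure
\end{algorithmic}
\end{algorithm}

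Following~\cite{BFHM21}, we define the \emph{$p$-extreme set} of a component of $R_k(G)$ as follows. From all positions that token $i$ takes in the component, it contains the leftmost one if $i\le p$, and the rightmost one if $i>p$.

\begin{lemma}\label{lem:main}
Algorithm~\ref{alg:main} reconfigures $A$ into the $p$-extreme set of its component in at most $\frac12(k+1)^2(n+1)+5kn$ moves.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:run}(ii), its mirror version, and induction over the calls, the walls $\ell(u_{p+1})$ are non-decreasing and the walls $r(u_p)$ are non-increasing. So the calls for each half form a run. The walls keep the two halves apart, hence all moves are legal. Each iteration of the loop but the last changes one of the two walls, so the loop ends. By Lemma~\ref{lem:run}(i) and (iii), the number of moves is at most
\[
\bigl(p(p+1)+(k-p)(k-p+1)\bigr)(n+1)+5kn\le\tfrac12(k+1)^2(n+1)+5kn.
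\]

Let $x^*=r(u_p)$ and $y^*=\ell(u_{p+1})$ be the values at the end of the loop. Then $x^*=\lambda_p(y^*)$ and $y^*=\rho^*(x^*)$. Define $y^*_p=y^*$ and $y^*_{i-1}=\rho_i(y^*_i)$ for $i=p,\dots,2$. By Lemma~\ref{lem:run}, the call of $\Finish$ leaves each token $i\le p$ on the leftmost vertex of $C_i(y^*_i)$. In particular, token $p$ returns to its vertex, and the call of $\Finish^*$ has wall $x^*$.

Now take any reconfiguration sequence starting from $A$. We claim that token $p$ always has right endpoint at least $x^*$ and token $p+1$ always has left endpoint at most $y^*$. This holds for $A$. Suppose that the first violation is caused by a move of token $p$. Up to and including this move, the first $p$ tokens stay in $G(-\infty,y^*)$. Since $x^*=\lambda_p(y^*)$, this contradicts Lemma~\ref{lem:confine}. The case of token $p+1$ is symmetric.

Thus the first $p$ tokens never leave $G(-\infty,y^*_p)$. If the first $i$ tokens never leave $G(-\infty,y^*_i)$, then token $i$ stays in $C_i(y^*_i)$ by Lemma~\ref{lem:confine}, and so the first $i-1$ tokens never leave $G(-\infty,y^*_{i-1})$. Hence every token $i\le p$ stays in $C_i(y^*_i)$, and the algorithm leaves it on its leftmost possible position. The other half is symmetric.
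\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The case $k=1$ concerns shortest paths in $G$ and is immediate, so let $2\le k\le n$. By Lemma~\ref{lem:main}, two independent sets are reconfigurable if and only if Algorithm~\ref{alg:main} takes them to the same set. In that case, one sequence followed by the reverse of the other has length at most
\[
(k+1)^2(n+1)+10kn\le(k^2+13k+4)\,n\le(k+7)^2n,
\]
where we used $(k+1)^2\le(k+3)n$.

For the running time, number the endpoints $1,\dots,2n$. Only integer walls are needed. Given the table of $\lambda_{i-1}$, we compute the tables of $\lambda_i$ and $\rho_i$ by increasing $y$ in unit steps and iterating $F_{i,y}$ as in (C2). This amounts to maintaining the component $D$ of $a_i$ in $G(x,y)$ while $x$ decreases and $y$ increases.

To do so, we scan the endpoints passed by $x$ and $y$ to detect the intervals that enter $G(x,y)$, and add such an interval to $D$ if it meets $U(D)$. Whenever $U(D)$ grows, we scan the newly covered endpoints and add their intervals if they lie in $G(x,y)$. No vertex is missed, because an interval disjoint from $U(D)$ can meet it later only by having an endpoint covered. Each endpoint is scanned a bounded number of times, so one level takes time $\Oh(n)$.

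From the tables for both halves, $\Oh(n)$ look-ups give $x^*$, $y^*$, and the $p$-extreme set, without moving any token. So the decision takes time $\Oh(kn)$. Finally, each level has at most $n+1$ calls of $\Open$, and every iteration of a call but the last enlarges $D_i$. Hence there are $\Oh(kn)$ iterations in total, and the sequence itself is produced in polynomial time.
\end{proof}

A coarser count in the same proofs gives a bound that does not involve $n$.

\begin{proposition}\label{prop:alpha}
If $G$ has independence number $\alpha$, then Algorithm~\ref{alg:main} makes $\Oh(k^2\alpha)$ moves.
\end{proposition}

\begin{proof}
Choose a set $X$ of $\alpha$ points meeting all the intervals, for instance the right endpoints of the independent set built greedily by smallest right endpoint. Put $\nu(S)=|S\cap X|$. If no three members of a family of vertices have a common point, then at most $2\nu(S)$ of them are contained in $S$. By Lemma~\ref{lem:growth}(ii), the leftmost vertices along a productive sequence are pairwise disjoint, so such a sequence has at most $\alpha$ terms.

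Return to the proof of Lemma~\ref{lem:count}. By (P1), a member of $N_t$ either contains an endpoint of $U(K_{t-1})$ or is disjoint from $U(K_{t-1})$. So an inclusion-minimal cover uses at most $2\nu\bigl(U(K_t)\setminus U(K_{t-1})\bigr)+4$ members of $N_t$. The members of $\Gamma_t$ lie in the open segment from $\max U(K'_t)$ to $z_{t-1}$. This segment is covered by $w_t$, so these segments are disjoint for distinct $t$. Therefore $T_i(Y)\le T_{i-1}(Y')+10\alpha$, where the first term is absent for $i=1$. Hence $T_i(Y)\le10i\alpha$.

In the proof of Lemma~\ref{lem:run}, the trips of the first kind thus have total length $\Oh(i\alpha)$. The trip of the second kind follows an induced path, so its length is below $2\alpha$. In a trip of the third kind from $u$ to $u'$, all but four vertices lie in the segment $(\ell(u),\ell(u'))$, and these segments are disjoint for distinct trips. There are at most $2\alpha+1$ such trips, since $D_i$ can grow only in the first iteration of $\Open$ or after $r(u_{i-1})$ has decreased. Their total length is therefore $\Oh(\alpha)$. So a token of level $i$ makes $\Oh(i\alpha)$ moves.
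\end{proof}

\section{Lower bound: Example}

In this section we prove Theorem~\ref{thm:lower}. Fix $k\ge4$ and $n\ge6k$, and put
\[
q=k-1,\qquad s=\lfloor k/2\rfloor-1,\qquad N=n-4s-2.
\]
Then $1\le s\le(q-1)/2$ and $N-4q>n-6k\ge0$. The graph $G$ consists of the following $n$ intervals:
\begin{itemize}
\item the \emph{core} intervals $[z,z+1]$ for $z=1,\dots,N-1$, which induce a path;
\item the \emph{pockets} $v_j=[1-2j,\,2-2j]$ for $1\le j\le s+2$, and $w_j=[N+2j-1,\,N+2j]$ for $1\le j\le s$;
\item the \emph{long} intervals $e_j=[1-2j,\,N-2(q-j)]$ and $f_j=[2(q-j)-1,\,N+2j]$ for $1\le j\le s$;
\item one further interval $g=[-2s-3,\,N-2(q-s)]$.
\end{itemize}
The neighbors of $v_j$ are $g$ and the intervals $e_h$ with $h\ge j$. The neighbors of $w_j$ are the intervals $f_h$ with $h\ge j$. Every interval contains at least two integers, so a range with $2t$ integers has room for at most $t$ tokens.

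Let $H=G-\{g,v_{s+1},v_{s+2}\}$. For $0\le j\le s$, let $P_j$ be the set of $q$ disjoint unit intervals covering the integers $1-2j,\dots,2(q-j)$. Similarly, let $Q_j$ be the set of $q$ disjoint unit intervals covering the integers $N-2(q-j)+1,\dots,N+2j$. These are independent sets of $H$. Note that $Q_s$ is the only independent set of size $q$ to the right of $g$.

\begin{lemma}\label{lem:example}
The sets $P_0$ and $Q_s$ are reconfigurable in $H$, and every reconfiguration sequence between them in $H$ has length at least $2s(q-1-s)(n-6k)$.
\end{lemma}

\begin{proof}
For the first part, it suffices to reconfigure $P_j$ into $Q_{j'}$ whenever $0\le j'\le j\le s$ and $j-j'\le1$, since this links $P_0,Q_0,P_1,\dots,P_s,Q_s$. We move the tokens to their targets one at a time, in the order $q,\dots,1$. In its turn, token $i$ may use every interval contained in
\[
W=[2(i-j)-1,\ N+2(j'-q+i)],
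\]
and it must go from the first unit interval of $W$ to the last. The core intervals in $W$ form a path through $[2q,2q+1]$, a vertex that meets all long intervals. If the start is a pocket $v_h$, then $h=j+1-i\le j'+i$, and so $e_h\subseteq W$. If the target is a pocket $w_h$, then $h=j'-q+i$ and $q-h\ge i-j$, and so $f_h\subseteq W$. In all cases the token can reach its target.

For the second part, fix a reconfiguration sequence from $P_0$ to $Q_s$ in $H$.

\begin{claim}\label{cl:order}
All long intervals are visited, and their first visits occur in the order $e_1,f_1,\dots,e_s,f_s$. The first visit to $e_j$ is made by token $1$, and the first visit to $f_j$ by token $q$.
\end{claim}

\begin{proof}
Suppose that the long intervals visited so far are $e_1,\dots,e_a$ and $f_1,\dots,f_b$, where $b\in\{a-1,a\}$; initially $a=b=0$. A pocket can be entered only from a long interval, so all tokens lie in $[1-2a,N+2b]$.

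If a token now moves to $e_j$ with $j>a$, then the other $q-1$ tokens are to the right of $e_j$. There is room there for only $q-j+b$ tokens, so $j\le b+1$. This forces $b=a$ and $j=a+1$. If a token moves to $f_j$ with $j>b$, then the others are to the left of $f_j$. There is room there for only $q-j+a-1$ tokens, so $j\le a$. This forces $b=a-1$ and $j=a$. Finally, $f_s$ must be visited, as it is the only neighbor of $w_s\in Q_s$.
\end{proof}

Let $\sigma_j$ and $\tau_j$ be the times of the first visits to $e_j$ and $f_j$, and let $\sigma_{s+1}$ be the end of the sequence. Fix $j\le s$ and a token $i$ with $j<i\le q-j$.

Before time $\sigma_{j+1}$, all tokens lie in $[1-2j,N+2j]$, and only long intervals $e_h,f_h$ with $h\le j$ are used. In this range there is room for at most $j-1$ tokens to the left of $e_h$, and for at most $j-1$ tokens to the right of $f_h$. Hence token $i$ uses no long interval before time $\sigma_{j+1}$. It is not on one at time $\sigma_{j+1}$ either, by Claim~\ref{cl:order} if $j<s$ and by the definition of $Q_s$ if $j=s$. So it stays in the core, where each move shifts its left endpoint by one.

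At times $\sigma_j$ and $\sigma_{j+1}$, token $i$ is to the right of $e_j$, so its left endpoint exceeds $N-2q$. At time $\tau_j$ it is to the left of $f_j$, so its left endpoint is below $2q$. Thus it makes at least $2(N-4q)\ge2(n-6k)$ moves between $\sigma_j$ and $\sigma_{j+1}$. There are $q-2j$ such tokens, and $\sum_{j=1}^s(q-2j)=s(q-1-s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $I=\{v_{s+1}\}\cup P_0$ and $J=\{v_{s+2}\}\cup P_0$. These sets are reconfigurable: move $P_0$ to $Q_s$ in $H$, slide the remaining token from $v_{s+1}$ through $g$ to $v_{s+2}$, and move $Q_s$ back to $P_0$.

Conversely, take any reconfiguration sequence from $I$ to $J$. The only neighbor of $v_{s+1}$, and also of $v_{s+2}$, is $g$. So the first move of the first token enters $g$, and its last move leaves $g$. At both moments the other $q$ tokens occupy $Q_s$. Before the first moment and after the second they cannot use $g$, so they stay in $H$. Applying Lemma~\ref{lem:example} to these two parts shows that the length is at least
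\[
4s(q-1-s)(n-6k)=4\bigl(\lfloor k/2\rfloor-1\bigr)\bigl(\lceil k/2\rceil-1\bigr)(n-6k)\ge(k-3)^2(n-6k).\qedhere
\]
\end{proof}

\section{Tight bounds for any number of tokens}

When $k$ is close to $n$, most tokens cannot move at all. This observation reduces Theorem~\ref{thm:range} to the previous results.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Put $d=n-k$ and $\mu=\min\{k,d\}$.

For the upper bound, fix a component of $R_k(G)$ and a reconfiguration sequence that starts at $A=(a_1,\dots,a_k)$ and visits the whole component. For each token $i$ that moves, let $\varphi(i)$ be the target of its first move. This vertex is adjacent to $a_i$, so it is not in $A$. If token $i$ makes its first move before token $j$ does, then $a_j$ is adjacent to $\varphi(j)$ but not to $\varphi(i)$. Hence $\varphi$ is injective, and the number $k'$ of tokens that ever move is at most $\mu$.

We may assume that $k'\ge1$. Deleting the closed neighborhoods of the other tokens leaves an interval graph $G'$ on at most $k'+d\le2d$ vertices. Our component is isomorphic to a component of $R_{k'}(G')$. By Theorem~\ref{thm:upper}, its diameter is at most $2(\mu+7)^2d$.

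For the lower bound, adding isolated vertices that carry tokens shows that $D(n,k)\ge D(k'+d,k')$ for all $1\le k'\le k$. With $k'=1$, a path gives $D(n,k)\ge d$, which is enough when $\mu<40$. Otherwise take $k'=\lfloor\mu/10\rfloor\ge4$. Then $d\ge10k'$, and Theorem~\ref{thm:lower} gives
\[
D(n,k)\ge(k'-3)^2(d-5k')\ge\tfrac12(k'-3)^2d=\Omega(\mu^2d).\qedhere
\]
\end{proof}

\end{document}
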